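\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\inv}{\imath}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\mr}{\mathsf{mr}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\pt}{\mathsf{pt}}
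\newcommand{\reg}{\mathsf{reg}}
\newcommand{\sub}{\mathsf{s}}
\newcommand{\quo}{\mathsf{q}}
\newcommand{\evir}{e_{\mathsf{vir}}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Counting Fixed Curves]{Counting Fixed Curves: a Gopakumar-Vafa
formula for Calabi-Yau orbifolds in all curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X$ be a projective Calabi-Yau 3-orbifold satisfying the hard
Lefschetz condition and let $Y$ be its crepant resolution. We
determine the stable pair partition function of $\X$, in every curve
class, from the Gopakumar-Vafa (GV) invariants of $Y$. The known
crepant resolution formula covers only multi-regular classes, and so
omits the class of an orbifold curve itself. The full answer is a
theta series over the lattice of exceptional divisors, whose terms are
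shifts of one GV series multiplied by explicit finite products. We
also show that a curve class of $\X$ carries only finitely many GV
invariants unless it contains a rational orbifold curve.

For a Calabi-Yau threefold with an involution, this solves the problem
of including pointwise fixed curves in the stable pair theory of Bryan
and Pietromonaco. Their invariants $n_{g,h}(\beta)$ extend, as
finitely many integers, to classes containing fixed curves of positive
genus.
\end{abstract}

\maketitle

\section{GV invariants and crepant resolutions}\label{sec: background}

All Calabi-Yau threefolds (CY3s) in this paper are smooth and
projective over $\CC$, with trivial canonical bundle and
$H^{1}(\OO)=0$. Curve classes are taken modulo numerical
equivalence. We write $\evir$ for the Euler characteristic weighted by
Behrend's function \cite{Behrend}, and we put
\[
\psi_{x}=2+x+x^{-1}.
\]
We first recall what is known for threefolds and for orbifolds, and
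which curves the known results leave out.

\subsection{GV invariants via PT theory}
Let $Y$ be a CY3 and let $\PT_{\gamma,n}(Y)$ be the moduli space of
Pandharipande-Thomas (PT) pairs of curve class $\gamma$ and Euler
characteristic $n$. Set
\[
Z^{\PT}(Y)=\sum_{\gamma,n}\evir(\PT_{\gamma,n}(Y))\,t^{\gamma}y^{n}.
\]
Pardon's proof of the MNOP conjecture \cite{Pardon}, together with the
integrality and finiteness theorems of \cite{IP,DIW}, gives the
following.

\begin{theorem}\label{thm: GV}
There are integers $n_{h}(\gamma)$, the GV invariants of $Y$, such that
\[
\log Z^{\PT}(Y)=\sum_{d>0}\ \sum_{\gamma>0}\ \sum_{h\geq0}\
\frac{1}{d}\,t^{d\gamma}\,n_{h}(\gamma)\,\psi^{h-1}_{-(-y)^{d}}.
\]
For each $\gamma$, only finitely many $n_{h}(\gamma)$ are non-zero.
\end{theorem}

\subsection{Orbifolds and multi-regular classes}
A \emph{CY3 orbifold} is a smooth irreducible three dimensional
Deligne-Mumford stack $\X$ with trivial generic stabilizer,
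$K_{\X}\cong\OO_{\X}$, $H^{1}(\OO_{\X})=0$, and projective coarse
space $\pi:\X\to\Xbar$. Inside its numerical Grothendieck group, let
$N_{0}\subset N_{\leq1}$ be the subgroups generated by sheaves of
dimension $0$ and of dimension at most $1$. A \emph{curve class} of
$\X$ is a coset $\kappa\in N_{\leq1}/N_{0}$. The PT partition function is
\[
Z^{\PT}(\X)=\sum_{\alpha\in N_{\leq1}}\evir(\PT_{\alpha}(\X))\,x^{\alpha},
\]
and $Z^{\DT}(\X)$ is defined in the same way using Hilbert schemes.

For a formal series $F$, let $F_{\kappa}$ be the sum of the terms with
exponent in $\kappa$. We write $F\doteq G$ if for each $\kappa$ there
is a non-zero $P\in\QQ[N_{0}]$ with $PF_{\kappa}=PG_{\kappa}$. Modulo
$\doteq$, series may be multiplied by elements of the fraction field
of $\QQ[N_{0}]$. If $F_{\kappa}$ and $G_{\kappa}$ are expansions of
rational functions, then $\doteq$ says that the functions are equal.

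Let $f:Y\to\Xbar$ be the crepant resolution of \cite{BKR}, with its
derived equivalence $\Phi:D^{b}(Y)\to D^{b}(\X)$. We assume throughout
that $\X$ is \emph{hard Lefschetz}, meaning that the fibers of $f$
have dimension at most one. We use $\Phi$ to identify derived
categories and Grothendieck groups; it takes $\OO_{Y}$ to $\OO_{\X}$.
The classes $(\gamma,n)$ on $Y$ then form a subgroup of $N_{\leq1}$,
the \emph{multi-regular} classes, and
$x^{(\gamma,n)}=t^{\gamma}y^{n}$. The subgroup $N_{0}$ is generated
by the point class $[\pt]=(0,1)$ and by the \emph{exceptional} curves,
those contracted by $f$. In particular the Euler form vanishes on $N_{0}$.

Let $\Lambda$ be the lattice of divisors supported on the exceptional
locus of $f$. Every $\alpha\in N_{\leq1}$ has $c_{1}(\alpha)=-D$ on
$Y$ for a unique $D\in\Lambda$. We call $D$ the \emph{charge} of
$\alpha$. It depends only on the curve class, and it vanishes exactly
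when $\alpha$ is multi-regular.

Let $Z_{\exc}(t,y)$ be the part of $Z^{\PT}(Y)$ with $\gamma$
exceptional or zero, and put
\[
Z^{\mr}(t,y)=\frac{Z^{\PT}(Y)}{Z_{\exc}(t,y)}.
\]
Thus $\log Z^{\mr}$ is the sum in Theorem~\ref{thm: GV} over
non-exceptional $\gamma$. The next two theorems settle the crepant
resolution conjectures of Bryan, Cadman, and Young \cite{BCY}.

\begin{theorem}[Beentjes-Calabrese-Rennemo \cite{BCR}, using
\cite{BryanSteinberg}]\label{thm: BCR}
Each $Z^{\PT}(\X)_{\kappa}$ is the expansion of a rational function,
and $Z^{\PT}(\X)$ is invariant modulo $\doteq$ under the duality
$\mathbb{D}=R\mathcal{H}om(-,\OO_{\X})[2]$. For multi-regular $\kappa$
we have $Z^{\PT}(\X)_{\kappa}\doteq Z^{\mr}_{\kappa}$.
\end{theorem}

\begin{theorem}[Calabrese \cite{Calabrese}]\label{thm: Calabrese}
The equivalence $\Phi$ identifies $\Coh(\X)$ with the tilt
$\langle\F_{Y}[1],\T_{Y}\rangle$ of $\Coh(Y)$ at the torsion class
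$\T_{Y}=\{T:R^{1}f_{*}T=0\}$. The series counting zero dimensional
substacks of $\X$ is
\[
Z^{\DT}(\X)_{0}=Z^{\DT}(Y)_{0}\cdot Z_{\exc}(t,y)\cdot Z_{\exc}(t^{-1},y),
\]
where $Z^{\DT}(Y)_{0}\in\ZZ[[y]]$ counts zero dimensional subschemes of $Y$.
\end{theorem}

\subsection{Invariant curves and fixed curves}\label{subsec: BP}
Let $X$ be a CY3 with an involution $\inv$ preserving the volume
form. Let $R_{\pm}$ be the two characters of the group of order two,
and $R_{\reg}=R_{+}\oplus R_{-}$. Bryan and Pietromonaco \cite{BP1}
consider the specialization $Z^{\PT}(X,\inv)$ of $Z^{\PT}([X/\inv])$
in which an equivariant sheaf with support class $\beta$ and
$\chi=nR_{\reg}+\epsilon R_{-}$ has weight
$Q^{\beta}y^{n}w^{\epsilon}$. They define invariants
$n_{g,h}(\beta)$ by equating $\log Z^{\PT}(X,\inv)$ with
\begin{equation}\label{eqn: BP}
\sum_{d>0}\sum_{\beta,g,h}\frac{1}{d}\,Q^{d\beta}\,n_{g,h}(\beta)\,
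\psi^{h-1}_{-(-y)^{d}}\,\psi_{w^{d}}^{g+1-2h}.
\end{equation}
These are virtual counts of invariant curves of genus $g$ whose
quotient has genus $h$.

The definition requires that no effective decomposition of $\beta$
contain a curve fixed pointwise by $\inv$, and how to include such
curves is left open in \cite[\S2]{BP1}. The problem is raised again in
\cite[\S1.2]{BP2} for orbifolds of $A_{N}$-type: the structure theorem
on which the definition rests fails once curves may lie in the
orbifold locus. Theorem~\ref{thm: BCR} does not compute these counts
either, since such curves need not be multi-regular.

\section{The GV formula in all curve classes}\label{sec: results}

\subsection{The main theorem}
For $D\in\Lambda$ define
\[
C_{D}=\prod_{\gamma}\prod_{n}
\left(1-(-1)^{n-D\cdot\gamma}\,t^{\gamma}y^{n}\right)^{|n-D\cdot\gamma|\,n_{0}(\gamma)},
\]
where $\gamma$ runs over the non-zero effective exceptional classes
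and $n$ over the integers with $D\cdot\gamma\leq n<0$ or $0\leq
n<D\cdot\gamma$. The product is finite by Lemma~\ref{lem: J}. We write
$Z^{\mr}(ty^{D},y)$ for the result of the substitution
$t^{\gamma}\mapsto t^{\gamma}y^{D\cdot\gamma}$.

\begin{theorem}\label{thm: main}
For every hard Lefschetz CY3 orbifold $\X$,
\[
Z^{\PT}(\X)\ \doteq\ \sum_{D\in\Lambda}
x^{[\OO_{Y}]-[\OO_{Y}(D)]}\cdot C_{D}\cdot Z^{\mr}(ty^{D},y).
\]
The term indexed by $D$ is the part of charge $D$.
\end{theorem}

The term $D=0$ is the formula of Theorem~\ref{thm: BCR}. The other
terms count objects which on $Y$ have two dimensional support.
Nevertheless they contain no new invariants: the GV invariants of $Y$
determine every PT invariant of $\X$.

\subsection{Finiteness}
Call a curve class $\kappa$ of $\X$ \emph{admissible} if no sheaf of
class $\kappa$ has a rational curve of the orbifold locus in its
support. Here rational means of geometric genus zero. If the orbifold
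locus contains no rational curve, every class is admissible.

\begin{theorem}\label{thm: finite}
Let $\kappa\neq0$ be admissible.
\begin{enumerate}
\item There is a product $P(y)$ of factors $1-y^{a}$, $a>0$, such that
$P(y)\,Z^{\PT}(\X)_{\kappa}$ is a finite sum.
\item If $\kappa$ is multi-regular, then
$Z^{\PT}(\X)_{\kappa}=Z^{\mr}_{\kappa}$ as formal series, and only
finitely many $n_{h}(\gamma)$ with $(\gamma,0)\in\kappa$ are non-zero.
\end{enumerate}
\end{theorem}

\subsection{CY3s with an involution}
Let $(X,\inv)$ be as in Section~\ref{subsec: BP} and $\X=[X/\inv]$.
The fixed locus is a disjoint union of smooth curves
$B_{1},\dots,B_{s}$ of genera $g_{1},\dots,g_{s}$. Let
$q:\widetilde{X}\to X$ be its blowup and $p:\widetilde{X}\to Y$ the
quotient by $\inv$. Let $E_{i}\subset Y$ be the ruled surface over
$B_{i}$. For a non-zero curve class $\beta$ on $X$ and
$u=(u_{1},\dots,u_{s})$, put
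\begin{align*}
n_{h}(\beta;u)&=\sum_{q_{*}p^{*}\gamma=\beta}n_{h}(\gamma)\prod_{i}u_{i}^{-E_{i}\cdot\gamma},\\
Z^{\mr}(Q,y,u)&=\exp\Big(\sum_{d>0}\sum_{\beta,h}\frac{1}{d}\,Q^{d\beta}\,
n_{h}(\beta;u^{d})\,\psi^{h-1}_{-(-y)^{d}}\Big).
\end{align*}
For $k\in\ZZ$ define
\[
\Psi_{k}=\prod_{j}\psi_{-w(-y)^{j}}^{\,|j+2k|},
\]
where $j$ runs over the integers with $-2k\leq j<0$ or $0\leq j<-2k$. Thus
\[
\Psi_{0}=1,\qquad\Psi_{1}=\psi_{w/y},\qquad
\Psi_{-1}=\psi_{-w}^{2}\,\psi_{wy},\qquad
\Psi_{2}=\psi_{w/y}^{3}\,\psi_{-w/y^{2}}^{2}\,\psi_{w/y^{3}}.
\]
Call $\beta$ \emph{admissible} if none of its effective decompositions
contains a \emph{rational} fixed curve.

\begin{theorem}\label{thm: involution}
Let $\beta\neq0$ be admissible.
\begin{enumerate}
\item Each $n_{h}(\beta;u)$ is a Laurent polynomial, and there are unique
integers $n_{g,h}(\beta)$ with $h\geq0$ and $g+1-2h\geq0$ such that
\[
n_{h}(\beta;w^{1/2},\dots,w^{1/2})=\sum_{g}n_{g,h}(\beta)\,\psi_{w}^{g+1-2h}.
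\]
Only finitely many of them are non-zero.
\item The coefficient of $Q^{\beta}$ in $Z^{\PT}(X,\inv)$ equals its
coefficient in
\[
\sum_{k\in\ZZ^{s}}\Big(\prod_{i=1}^{s}Q^{k_{i}(2k_{i}-1)[B_{i}]}\,\Psi_{k_{i}}^{g_{i}-1}\Big)\,
Z^{\mr}\big(Q,y,w^{1/2}y^{-k_{1}},\dots,w^{1/2}y^{-k_{s}}\big).
\]
\end{enumerate}
\end{theorem}

For example, suppose that the fixed locus is a single curve $B$ of
genus $g_{B}\geq1$, and let $F(Q,y,w)$ denote the series
\eqref{eqn: BP}. Then in all curve classes
\[
Z^{\PT}(X,\inv)=\sum_{k\in\ZZ}Q^{k(2k-1)[B]}\;\Psi_{k}^{g_{B}-1}\;\exp F(Q,y,wy^{-2k}).
\]

\begin{remark}
If no decomposition of $\beta$ contains a fixed curve, only $k=0$
contributes, so our $n_{g,h}(\beta)$ are the invariants of \cite{BP1}.
Theorem~\ref{thm: main} also applies when there are rational fixed
curves, but finiteness should not be expected then; see
Section~\ref{subsec: conifold}.
\end{remark}

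Once fixed curves are included, the invariant curves say something
about all curves on $X$.

\begin{corollary}\label{cor: mod 2}
For every $\inv$-invariant class $\beta$, the PT invariant
$\evir(\PT_{\beta,d}(X))$ is congruent modulo $2$ to the sum of the
coefficients of $Q^{\beta}y^{n}w^{\epsilon}$ in $Z^{\PT}(X,\inv)$ with
$2n+\epsilon=d$. Theorem~\ref{thm: main} therefore computes its parity
from the GV invariants of $Y$.
\end{corollary}

\subsection{The method}
The shape of Theorem~\ref{thm: main} is familiar from the
decomposition of a partition into its core and quotient. It is also
the shape of the dual partition function of Nekrasov and Okounkov
\cite{NO} and of the $q$-Painlev\'e $\tau$-function of \cite{BS}. The
content of the theorem is that this structure holds on a compact
orbifold, with no torus action.

Tensoring with $\OO_{Y}(D)$ shifts the charge but does not preserve
ideal sheaves on $\X$. We show that for suitable $D$ it takes them to
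the stable objects for a different stability condition, and we cross
the walls back. One dimensional walls only re-expand a rational
function, and zero dimensional walls produce $C_{D}$. The
wall-crossing framework and the re-expansion phenomenon are due to
\cite{BCR}, building on \cite{Toda,Bridgeland}. Buelles and Moreira
\cite{BM} used them to prove a reflection symmetry for curve classes
on a CY3 containing a ruled surface. The vanishing behind
Theorem~\ref{thm: finite} is a Jacobian action argument in the manner
of \cite{JS,TodaJac}.

We work only with stable pairs. We do not address the conjecture of
\cite{BP1} comparing $n_{g,h}(\beta)$ with invariants of Maulik-Toda type.

\section{Motivating example of a smooth fixed curve}

Let $B$ be a fixed curve of genus $g_{B}$, and consider equivariant PT
pairs whose support cycle is $B$. The involution acts trivially on the
sheaf, and hence on any equivariant deformation of it. The ideal of
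$B$ is generated by anti-invariant functions, so these pairs are
scheme theoretically supported on $B$, even in families. Their moduli
spaces are the symmetric products of $B$. Since $R_{+}$ has weight
$y/w$, they contribute
\[
Q^{[B]}\sum_{d\geq0}(-1)^{d}e(\Sym^{d}B)\,(y/w)^{1-g_{B}+d}
=Q^{[B]}\,\psi_{y/w}^{g_{B}-1}=Q^{[B]}\,\Psi_{1}^{g_{B}-1}.
\]
For $g_{B}\neq1$ this is not invariant under $w\leftrightarrow
w^{-1}$, so it cannot be of the form \eqref{eqn: BP}. It is the
leading term of the summand $k=1$.

The shift of $w$ can also be seen by hand, using unweighted Euler
characteristics. Let $C$ be a smooth invariant curve meeting $B$
transversely at a point. Pairs on $C$ with cokernel at that point
contribute $(1+w)/(1-y)$, and pairs on $B$ contribute $1/(1-y/w)$.
Pairs on $B\cup C$ correspond to invariant ideals in
$\CC[[z_{1},z_{2}]]/(z_{1}z_{2})$, where $\inv$ negates $z_{1}$ and
fixes $z_{2}$. Only monomial ideals contribute, and they give
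\[
1+\frac{y/w+y}{(1-y/w)(1-y)}=\frac{y^{2}}{w}\cdot\frac{1+wy^{-2}}{(1-y/w)(1-y)}.
\]
Up to a monomial, attaching $B$ replaces $w$ by $wy^{-2}$ in the
contribution of $C$.

\section{Wall-crossing}\label{sec: wall-crossing}

\subsection{Overview}
We attach a series $Z_{\theta}$ to each generic linear function
$\theta:N_{\leq1}\to\QQ$ and prove that $Z_{\theta}\doteq
Z^{\PT}(\X)$. For a particular path of functions this is done in
\cite{BCR}. We need it for arbitrary $\theta$, together with some
control of supports, so we give a proof. A linear recurrence takes the
place of the quasi-polynomial sums used in \cite{BCR}.

\subsection{Pairs}
Let $\C_{0}\subset\C$ be the categories of sheaves on $\X$ of
dimension $0$ and of dimension at most $1$. Fix a generating vector
bundle $V$ on $\X$, and let $H$ be the pullback of the square of a
very ample line bundle on $\Xbar$. For $\alpha\in N_{\leq1}$ put
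\[
\deg\alpha=\chi(V,\alpha),\qquad
\overline{\alpha}=\alpha\otimes H-\alpha\in2N_{0},\qquad
r(\alpha)=\deg\overline{\alpha}.
\]
The function $\deg$ is positive on non-zero objects of $\C_{0}$. If
$G$ has dimension one, then $\overline{G}$ is the class of its
restriction to a general divisor in $|H|$, so $r(G)>0$. The slope
$\mu=\deg/r$, equal to $+\infty$ on $\C_{0}$, gives Harder-Narasimhan
(HN) filtrations on $\C$.

Our statements concern one curve class at a time. We therefore fix
$r_{0}$ and \emph{ignore all objects and all terms of series with
$r>r_{0}$}. Zero dimensional sheaves of bounded degree form a bounded
family, and so do semistable one dimensional sheaves of bounded slope
\cite{Nironi}. In particular
\[
\Sigma=\{\overline{G}:\ G\in\C,\ r(G)>0\}
\]
is finite. A linear function $\theta:N_{\leq1}\to\QQ$ is
\emph{generic} if it vanishes nowhere on $\Sigma$. It is \emph{proper}
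on a collection of objects if, for each $a$, those with $\theta\leq a$
form a bounded family. It is then bounded below on the collection.
Hence if $\theta$ is proper on two collections, it is proper on the
extensions of one by the other.

Let $\A$ be the extension closure of $\OO_{\X}[1]$ and $\C$ in
$D^{b}(\X)$. It is a noetherian abelian category containing $\C$ as a
Serre subcategory \cite{Toda,BCR}. In Sections~\ref{sec:
wall-crossing} and~\ref{sec: twisting}, $E$ always denotes an object
of $\A$ of rank $-1$, and its \emph{class} is $[E]+[\OO_{\X}]\in
N_{\leq1}$. Each $E$ has a filtration with factors
$F_{1},\OO_{\X}[1],F_{2}$ where $F_{i}\in\C$, so its class is the class
of a sheaf. Equivalently, $H^{-1}(E)$ is the ideal of a substack of
dimension at most one, $H^{0}(E)\in\C$, and $E$ has no other
cohomology. Let $\sub(E)$ be the largest subobject of $E$ in $\C$, and
let $\quo(E)=H^{0}(E)$ be its largest quotient in $\C$.

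\begin{lemma}\label{lem: structure}
There is a constant $b$ such that for every $E$ we have an exact sequence
\[
0\to\OO_{\X}[1]\to E/\sub(E)\to F\to0
\]
with $F\in\C$ and $\mu_{\max}(F)\leq b$. If $E$ ranges over a bounded
family, so do $\sub(E)$ and $\quo(E)$.
\end{lemma}

\begin{proof}
The sequence exists because $E/\sub(E)$ has no non-zero subobject in
$\C$. Suppose that $F'\subset F$ is zero dimensional, or semistable of
very large slope. Then
$\operatorname{Ext}^{1}(F',\OO_{\X}[1])=H^{1}(F')^{\vee}=0$, so $F'$
lifts to $E/\sub(E)$ and must be zero. This gives $b$.

If $E$ is bounded then so is $\quo(E)$. The sheaf $F$ is a quotient of
$\quo(E)$ with $\mu_{\max}\leq b$, so it is bounded. Hence $E/\sub(E)$
is bounded, and so is the kernel of $E\to E/\sub(E)$.
\end{proof}

Let $(\T,\F)$ be a torsion pair on $\C$. Following \cite{BCR}, call
$E$ a \emph{$\T$-pair} if $\sub(E)\in\F$ and $\quo(E)\in\T$. For
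$\T=0$ the pairs are the shifted ideal sheaves, and for $\T=\C_{0}$
they are the PT pairs. Every $E$ has a unique three step filtration
whose factors are a subobject in $\T$, a $\T$-pair, and a quotient in
$\F$. The torsion pair is \emph{open} if membership in $\T$ and
membership in $\F$ are open conditions in flat families.

We use the wall-crossing formula of \cite[\S\S4--6]{BCR} in the
following form.

\begin{theorem}\label{thm: wall}
Let $(\T_{\pm},\F_{\pm})$ be open torsion pairs on $\C$ with
$\T_{+}\subset\T_{-}$, and let $\W=\T_{-}\cap\F_{+}$. Suppose that some
linear function is proper on $\W$ and on $\T_{-}$-pairs, and is positive
on the non-zero objects of $\W\cap\C_{0}$. Then the Behrend weighted
generating series $Z_{\pm}$ of $\T_{\pm}$-pairs satisfy
$Z_{+}=\exp(K_{\W})\,Z_{-}$, where
\[
K_{\W}(x^{\alpha})=\sum_{\xi}J^{\W}_{\xi}\,(-1)^{k-1}k\;x^{\alpha+\xi},
\qquad k=\chi([\OO_{\X}]-\alpha,\xi).
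\]
Here $J^{\W}_{\xi}\in\QQ$ is the generalized Donaldson-Thomas
invariant of $\W$ in the class $\xi$.
\end{theorem}

We recall where this comes from. The two filtrations of an object with
$\sub(E)\in\F_{+}$ and $\quo(E)\in\T_{-}$ give the identity
\[
[\T_{+}\text{-pairs}]*[\W]=[\W]*[\T_{-}\text{-pairs}]
\]
in the motivic Hall algebra. Our hypothesis ensures that in each class
all the stacks involved have finite type and only finitely many
decompositions occur. By Joyce's no-poles theorem,
$(\mathbb{L}-1)\log[\W]$ is a combination of varieties mapping to the
stack of sheaves. Up to a universal sign, $J^{\W}_{\xi}$ is the
integral of the Behrend function over its part of class $\xi$. The
formula follows because integration is a Poisson morphism.

Two consequences of this description will be used below.
\begin{enumerate}
\item[(J1)] If an autoequivalence of $D^{b}(\X)$ carries $\W$ to
another subcategory of $\C$, it carries $J^{\W}$ to the invariants of
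that subcategory. Indeed it preserves extensions and the Behrend
function of the stack of complexes.
\item[(J2)] If $(\W_{1},\W_{2})$ is an open torsion pair on $\C_{0}$,
then $J^{\C_{0}}=J^{\W_{1}}+J^{\W_{2}}$. Indeed
$[\C_{0}]=[\W_{1}]*[\W_{2}]$, and commutators integrate to zero since
the Euler form vanishes on $N_{0}$.
\end{enumerate}

\subsection{Boundedness}
For a linear function $\theta$ and $m\in\ZZ$, put
\[
\lambda(G)=\big(-\theta(\overline{G}),\ \deg G-m\,r(G)\big)\in\QQ\times\ZZ,
\]
ordered lexicographically. Let $\T_{\theta,m}\subset\C$ consist of the
sheaves all of whose quotients have $\lambda\geq0$. Let
$\F_{\theta,m}$ consist of those all of whose non-zero subsheaves have
$\lambda<0$. This is a torsion pair: $\lambda$ attains a maximum on
the subsheaves of $G$, and a maximal subsheaf attaining it is the
torsion part. Note that $\C_{0}\subset\T_{\theta,m}$, so the sheaves in
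$\F_{\theta,m}$ are pure.

For generic $\theta$ the torsion pair does not depend on $m$, and we
write $\T_{\theta}$. If $\theta$ is positive on $\Sigma$, then
$\T_{\theta}=\C_{0}$. For $\theta=0$, the torsion pair cuts the HN
filtration at slope $m$.

Define two collections of pure sheaves:
\begin{itemize}
\item $\U^{+}_{\theta,m}$: those $G$ with $\mu_{\min}(G)\geq m$ and
$\theta(\overline{G'})>0$ for each non-zero step $G'$ of the HN filtration;
\item $\U^{-}_{\theta,m}$: those $G$ with $\mu_{\max}(G)<m$ and
$\theta(\overline{G/G'})<0$ for each step $G'\neq G$.
\end{itemize}
Directly from the definitions,
\begin{equation}\label{eqn: U}
\F_{\theta,m}\cap\T_{0,m}\subset\U^{+}_{\theta,m},\qquad
\T_{\theta,m}\cap\F_{0,m}\subset\U^{-}_{\theta,m}.
\end{equation}

\begin{lemma}\label{lem: key}
The function $\theta$ is proper on $\U^{+}_{\theta,m}$ and on
$\U^{-}_{\theta,m}$.
\end{lemma}

\begin{proof}
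The quantity $\theta(F)-\mu(F)\theta(\overline{F})$ is unchanged by
tensoring with $H$, so it is bounded on semistable sheaves. Let
$0=G_{0}\subset\dots\subset G_{l}=G$ be the HN filtration, with slopes
$\mu_{1}>\dots>\mu_{l}$. Then
\[
\theta(G)=\sum_{i}\mu_{i}\,\theta(\overline{G_{i}/G_{i-1}})+O(1).
\]
Let $\delta>0$ be a lower bound for the non-zero values of $|\theta|$
on $\Sigma$. For $G\in\U^{+}_{\theta,m}$, set $\mu_{l+1}=m$ and sum by parts:
\[
\theta(G)=\sum_{i}(\mu_{i}-\mu_{i+1})\,\theta(\overline{G_{i}})+O(1)
\geq\delta(\mu_{1}-m)+O(1).
\]
For $G\in\U^{-}_{\theta,m}$, set $\mu_{0}=m$:
\[
\theta(G)=-\sum_{i}(\mu_{i-1}-\mu_{i})\,\theta(\overline{G/G_{i-1}})+O(1)
\geq\delta(m-\mu_{l})+O(1).
\]
In both cases an upper bound on $\theta(G)$ bounds all the slopes.
\end{proof}

\begin{lemma}\label{lem: open}
If $G$ ranges over a bounded family in $\C$, then so do the terms of
its torsion sequence $0\to G'\to G\to G''\to0$ for $\T_{\theta,m}$.
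The torsion pair $(\T_{\theta,m},\F_{\theta,m})$ is open.
\end{lemma}

\begin{proof}
We may divide by the zero dimensional torsion and assume that $G$ is
pure. Then $\mu_{\max}(G')$ is bounded above and $\mu_{\min}(G'')$ is
bounded below. By \eqref{eqn: U}, the part of $G'$ of slope $<m$ lies
in $\U^{-}_{\theta,m}$, and the part of $G''$ of slope $\geq m$ lies in
$\U^{+}_{\theta,m}$. The remaining parts are bounded. So $\theta$ is
proper on the sheaves $G'$ and on the sheaves $G''$. Since
$\theta(G')+\theta(G'')$ is bounded, both families are bounded.

In a flat family over a base of finite type, the classes of $G'$ and
$G''$ therefore lie in a finite set. Now $G\notin\T_{\theta,m}$ if and
only if $G$ has a quotient with class in this set and $\lambda<0$.
Likewise $G\notin\F_{\theta,m}$ if and only if $G$ has a non-zero
subsheaf with class in this set and $\lambda\geq0$. Both conditions
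are closed, because Quot schemes are proper.
\end{proof}

Put $\W_{m}=\T_{\theta,m}\cap\F_{\theta,m+1}$ and
$\theta^{\pm}=\theta\pm\varepsilon\deg$. Here $\varepsilon>0$ is so
small that $\theta^{\pm}$ has the same sign as $\theta$ at every point
of $\Sigma$ where $\theta\neq0$. Then $\theta^{\pm}$ are generic and
\[
\T_{\theta^{+}}\subset\T_{\theta,m+1}\subset\T_{\theta,m}\subset\T_{\theta^{-}}.
\]

\begin{lemma}\label{lem: pairs}
\begin{enumerate}
\item The function $\theta$ is proper on $\W_{m}$ and on $\T_{\theta,m}$-pairs.
\item In a fixed class, the $\T_{\theta,m}$-pairs are exactly the
$\T_{\theta^{\pm}}$-pairs when $\pm m\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the $\T_{0,m}$-pairs form a bounded family. For
such a pair $E$, the sheaf $F$ of Lemma~\ref{lem: structure} has
slopes in $[m,b]$, so it is bounded. The slopes of $\sub(E)$ are less
than $m$. Let $G$ be its last HN factor, and let $E'$ be the quotient
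of $E$ by the kernel of $\sub(E)\to G$. If $\mu(G)\ll0$, then
$\operatorname{Ext}^{1}(\OO_{\X}[1],G)=H^{0}(G)=0$, so $\OO_{\X}[1]$
lifts to a subobject of $E'$. The quotient is a sheaf of degree $\deg
G+\deg F\ll0$, which contradicts $\quo(E)\in\T_{0,m}$. So $\sub(E)$ is
bounded, and hence so is $E$.

(1) Let $G\in\W_{m}$. By \eqref{eqn: U}, its part of slope $\geq m+1$
lies in $\U^{+}_{\theta,m+1}$, and its part of slope $<m$ lies in
$\U^{-}_{\theta,m}$. The rest is bounded. Next let $E$ be a
$\T_{\theta,m}$-pair, and take its three step filtration for
$\T_{0,m}$. The subobject lies in $\U^{+}_{\theta,m}$, the quotient
lies in $\U^{-}_{\theta,m}$, and the middle factor is bounded. In both
cases Lemma~\ref{lem: key} applies.

(2) Consider all $E$ of the given class which are
$\T_{\theta^{+}}$-pairs or $\T_{\theta,m}$-pairs for some $m\geq0$.
They satisfy $\sub(E)\in\F_{\theta^{+}}$ and
$\quo(E)\in\T_{\theta,0}$. In the filtration for $\T_{0,0}$, the
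subobject therefore lies in $\U^{+}_{\theta^{+},0}$ and the quotient
lies in $\U^{-}_{\theta,0}\subset\U^{-}_{\theta^{+},0}$. So
$\theta^{+}$ is proper on these objects. As their class is fixed, they
form a bounded family.

By Lemmas~\ref{lem: structure} and~\ref{lem: open}, the
$\F_{\theta^{+}}$-parts of $\sub(E)$ and $\quo(E)$ are bounded. Once
$m$ exceeds all their slopes, they lie in $\F_{\theta,m}$. The torsion
sequences of $\sub(E)$ and $\quo(E)$ for $\T_{\theta^{+}}$ and for
$\T_{\theta,m}$ then agree, which proves the claim for $m\gg0$.

For $m\leq0$ and $\theta^{-}$ we have instead $\sub(E)\in\F_{\theta,0}$ and
$\quo(E)\in\T_{\theta^{-}}$. The subobject lies in
$\U^{+}_{\theta,0}\subset\U^{+}_{\theta^{-},0}$ and the quotient in
$\U^{-}_{\theta^{-},0}$, so the family is again bounded. The
$\T_{\theta^{-}}$-parts of $\sub(E)$ and $\quo(E)$ lie in
$\T_{\theta,m}$ once $m$ is below all their slopes.
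\end{proof}

\subsection{Re-expansion}
Write $Z_{\theta,m}$ and $Z_{\theta}$ for the generating series of
$\T_{\theta,m}$-pairs and $\T_{\theta}$-pairs.

\begin{proposition}\label{prop: reexpansion}
For every $\theta$ there is a product $P$ of factors $1-x^{c}$, with
$c\in N_{0}$ and $\deg c>0$, such that
$PZ_{\theta^{+}}=PZ_{\theta^{-}}$. For $\theta=0$ we may take $P$ so
that $PZ^{\PT}(\X)$ is a finite sum.
\end{proposition}

\begin{proof}
Write $Z_{m}=Z_{\theta,m}$. By Theorem~\ref{thm: wall},
\begin{equation}\label{eqn: recursion}
Z_{m+1}=\exp(K_{m})\,Z_{m},\qquad K_{m}=K_{\W_{m}}.
\end{equation}
We have $\W_{m}=\W_{0}\otimes H^{m}$ and $\overline{\xi}\in2N_{0}$, so (J1) gives
\[
K_{m}(x^{\alpha})=-\sum_{\xi}J^{\W_{0}}_{\xi}\,(-1)^{\chi([\OO_{\X}]-\alpha,\xi)}\,
\chi([\OO_{\X}]-\alpha,\xi+m\overline{\xi})\;x^{\alpha+\xi+m\overline{\xi}}.
\]

Let $M$ be the space of series having, for each $a$, only finitely
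many terms with $\theta\leq a$. By Lemma~\ref{lem: pairs}(1), $Z_{m}\in
M$ and $K_{m}$ acts on $M$. Sequences $\ZZ\to M$ form a module over
$R=\QQ[2N_{0}][S]$, where $(SF)_{m}=F_{m+1}$. Call a sequence
\emph{decaying} if it is killed by a product of factors $S-x^{c}$ with
$c\in2N_{0}$ and $\deg c>0$. Call it \emph{tame} if the same holds
when the factor $S-1$ is also allowed.

We claim that $K=(K_{m})$ takes tame sequences to decaying ones. Group
the terms by $c=\overline{\xi}$ to write $K=\sum_{c\in\Sigma}x^{mc}\Delta_{c}$.
Apart from a sign which is invariant under translation by $2N_{0}$,
the coefficients of $\Delta_{c}$ are polynomials of degree at most two
in $(\alpha,m)$. The monomials of $R$ act by translations in
$(\alpha,m)$, so commuting with one lowers this degree. Hence all
triple commutators of $\Delta_{c}$ with elements of $R$ vanish. In
particular, if $\rho\in R$ and $\rho F=0$, then $\rho^{3}\Delta_{c}F=0$.
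So $\Delta_{c}$ preserves tame sequences. Finally
\[
(S-x^{c+c'})\,x^{mc}=x^{(m+1)c}\,(S-x^{c'}),
\]
so multiplication by $x^{mc}$ takes tame sequences to decaying ones.
This proves the claim.

The operator $K$ strictly increases $r$. By \eqref{eqn: recursion} and
induction on $r$, each homogeneous part of $(S-1)Z$ is decaying, and
so each homogeneous part of $Z$ is tame. Thus $\rho(S)(S-1)Z=0$ for some
$\rho(S)=\prod(S-x^{c})$ with all $\deg c>0$. This says that the sequence
$\rho(S)Z$ is constant. Let $m\to\pm\infty$ coefficientwise and use
Lemma~\ref{lem: pairs}(2) to obtain
\[
\rho(1)Z_{\theta^{+}}=(\rho(S)Z)_{0}=\rho(1)Z_{\theta^{-}}.
\]
If $\theta=0$, then $Z_{\theta^{+}}=Z^{\PT}(\X)$ and $M$ consists of
finite sums.
\end{proof}

\begin{corollary}\label{cor: all theta}
For every generic $\theta$ we have $Z_{\theta}\doteq Z^{\PT}(\X)$.
\end{corollary}

\begin{proof}
The ray $\theta+a\deg$, $a\geq0$, has finitely many non-generic
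points, and the torsion pair is constant between them. For $a\gg0$ the
torsion class is $\C_{0}$.
\end{proof}

\section{Twisting by exceptional divisors}\label{sec: twisting}

\subsection{Overview}
In this section we prove Theorem~\ref{thm: main}. Let
$\Lambda^{+}\subset\Lambda$ consist of those $L$ for which
$\OO_{Y}(-L)$ is ample and globally generated over $\Xbar$. Since
$\Xbar$ is $\QQ$-factorial, there is an $f$-ample exceptional divisor,
and so $\Lambda^{+}$ generates $\Lambda$. It suffices to compare the
charges $D$ and $D-L$ for $L\in\Lambda^{+}$. Fix such an $L$ and put
\[
\tau=(-)\otimes\OO_{Y}(L),\qquad\theta=\deg\circ\,\tau^{-1}.
\]
The autoequivalence $\tau$ commutes with $\otimes H$, preserves
supports in $\Xbar$, and is the identity away from the orbifold locus.

\subsection{The twist of an ideal sheaf}
If $T\in\T_{Y}$, then locally over $\Xbar$ the sheaf $T(-L)$ is a
quotient of a sum of copies of $T$, so $T(-L)\in\T_{Y}$. Hence
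$\tau\F_{Y}\subset\F_{Y}$. By Theorem~\ref{thm: Calabrese}, objects of
$\tau\Coh(\X)$ have cohomology on $\X$ only in degrees $0$ and $1$. It
follows that
\[
\T=\Coh(\X)\cap\tau\Coh(\X)[1],\qquad
\widehat{\F}=\Coh(\X)\cap\tau\Coh(\X)
\]
is a torsion pair on $\Coh(\X)$, and that
$\tau\Coh(\X)=\langle\widehat{\F},\T[-1]\rangle$. The sheaves in $\T$
are supported on the orbifold locus. So $\T\subset\C$, and with
$\F=\widehat{\F}\cap\C$ we obtain a torsion pair $(\T,\F)$ on $\C$. It
is open, because each condition asks that $\tau^{-1}G$ be concentrated
in one given degree. Put $\T_{0}=\T\cap\C_{0}$ and
$\F_{0}=\F\cap\C_{0}$. The function $\theta$ is negative on the
non-zero objects of $\T_{0}$. It is positive on the non-zero objects
of $\F_{0}$ and proper on $\F_{0}$.

\begin{lemma}\label{lem: twist}
\begin{enumerate}
\item The $\T$-pairs are exactly the objects $\tau(I)[1]$, where $I$
is the ideal of a substack of dimension at most one.
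\item The torsion class $\T_{\theta,m}$ is independent of $m$. It
contains $\T$, and $\T_{\theta,m}\cap\F=\F_{0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider complexes $I$ which are isomorphic to $\OO_{\X}$ outside a
closed substack of dimension at most one. This condition is preserved
by $\tau$. Such a complex is an ideal sheaf if and only if
$I\in\Coh(\X)$ and $\operatorname{Hom}(\C,I)=0$. Since $\tau\C$ is
generated by $\F$ and $\T[-1]$, it is the image under $\tau$ of an
ideal sheaf if and only if
\[
I\in\tau\Coh(\X),\qquad\operatorname{Hom}(\F,I)=0,\qquad
\operatorname{Hom}(\T,I[1])=0.
\]
The first two conditions together say that $I$ has cohomology only in
degrees $0$ and $1$, that $H^{0}(I)$ is torsion free, and that
$H^{1}(I)\in\T$. Equivalently, $E=I[1]$ lies in $\A$ and
$\quo(E)\in\T$. The third condition says that $\sub(E)\in\F$.

(2) We have $\theta(\overline{G})=r(\tau^{-1}G)$. For one dimensional
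$G$, this is positive if $G\in\F$ and negative if $G\in\T$. So the
pure sheaves in $\F$ lie in $\F_{\theta,m}$, while $\T$ and $\C_{0}$
lie in $\T_{\theta,m}$. It follows that $\F_{\theta,m}$ is exactly the
category of pure one dimensional sheaves in $\F$. Finally, a sheaf in
$\T_{\theta,m}$ has $\theta(\overline{G})\leq0$, so if it also lies in
$\F$ it is zero dimensional.
\end{proof}

Write $Z'=Z_{\theta,m}$. By Lemma~\ref{lem: pairs}(2) it equals
$Z_{\theta^{+}}$, and so Corollary~\ref{cor: all theta} gives
\begin{equation}\label{eqn: Z'}
Z'\doteq Z^{\PT}(\X).
\end{equation}

\subsection{The zero dimensional walls}
Let $\alpha$ have charge $D$ and let $c=(\gamma,n)\in N_{0}$. By
Riemann-Roch on $Y$, $\chi([\OO_{\X}]-\alpha,c)=n-D\cdot\gamma$. So for
$\W\subset\C_{0}$, the operator $\exp(K_{\W})$ acts in charge $D$ as
multiplication by $\Pi_{D}(J^{\W})$, where
\[
\Pi_{D}(J)=\exp\sum_{c=(\gamma,n)}J_{c}\,(-1)^{n-D\cdot\gamma-1}(n-D\cdot\gamma)\,x^{c}.
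\]
Write $\DT^{D}$, $\PT^{D}$, and $Z'^{D}$ for the parts of charge $D$ of
$Z^{\DT}(\X)$, $Z^{\PT}(\X)$, and $Z'$. From now on $J=J^{\C_{0}}$. Let
$\tau_{L}$ be the operator
\[
\tau_{L}(x^{\alpha})=x^{[\OO_{Y}]-[\OO_{Y}(L)]}\,x^{\tau\alpha},
\]
which describes the action of $\tau$ on classes of pairs. We apply
Theorem~\ref{thm: wall} twice: to $0\subset\C_{0}$ using the function
$\deg$, and to $\T\subset\T_{\theta,m}$ using $\theta$. With
Lemma~\ref{lem: twist} we obtain
\begin{equation}\label{eqn: DTPT}
\DT^{D}=\Pi_{D}(J)\,\PT^{D},\qquad
\tau_{L}(\DT^{D-L})=\Pi_{D}(J^{\F_{0}})\,Z'^{D}.
\end{equation}

Both $(\T_{0},\F_{0})$ and $(\tau^{-1}\F_{0},\tau^{-1}\T_{0}[-1])$ are
open torsion pairs on $\C_{0}$. By (J1) and (J2),
\begin{equation}\label{eqn: J}
J_{c}=J^{\T_{0}}_{c}+J^{\F_{0}}_{c},\qquad
J_{\tau^{-1}c}=J^{\F_{0}}_{c}+J'_{c},\qquad\text{where }J'_{c}=J^{\T_{0}}_{-c}.
\end{equation}
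Apply $\tau_{L}$ to the first equation of \eqref{eqn: DTPT} in charge
$D-L$. This gives
\[
\tau_{L}(\DT^{D-L})=\Pi_{D}(J^{\F_{0}})\,\Pi_{D}(J')\,\tau_{L}(\PT^{D-L}).
\]
In each curve class, all these series have only finitely many terms
with $\theta$ below any given bound. We may therefore cancel
$\Pi_{D}(J^{\F_{0}})$ against the second equation of \eqref{eqn: DTPT}:
\begin{equation}\label{eqn: step}
Z'^{D}=\Pi_{D}(J')\,\tau_{L}(\PT^{D-L}).
\end{equation}

\begin{lemma}\label{lem: J}
For $c=(\gamma,n)$, we have $J'_{c}=0$ unless $\gamma$ is effective and
$L\cdot\gamma\leq n<0$. In that case
\[
J'_{c}=\sum_{d\,|\,(\gamma,n)}\frac{1}{d^{2}}\,n_{0}(\gamma/d).
\]
If $\gamma$ is exceptional and $n_{0}(\gamma)\neq0$, then
$\deg(\gamma,0)<\deg[\pt]$. There are only finitely many such $\gamma$.
\end{lemma}

\begin{proof}
Put $\widetilde{J}_{c}=J_{c}+J_{-c}$. By \eqref{eqn: J},
$\widetilde{J}$ is invariant under $\tau$. Also by \eqref{eqn: J},
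$J'_{c}=\widetilde{J}_{c}$ if $\deg c<0<\theta(c)$, and $J'_{c}=0$
otherwise. Since $\theta(c)=\deg(\gamma,n-L\cdot\gamma)$, only classes
with $L\cdot\gamma<0$ matter. Fix such a $\gamma$.

In the zero curve class, the first equation of \eqref{eqn: DTPT} reads
\[
\log Z^{\DT}(\X)_{0}=\sum_{c=(\gamma,n)}J_{c}\,(-1)^{n-1}n\,x^{c}.
\]
By Theorem~\ref{thm: Calabrese}, the coefficient of $t^{\gamma}$ on the
left is its coefficient in $\log Z_{\exc}$. Apply Theorem~\ref{thm:
GV}. The terms with $h\geq1$ contribute a Laurent polynomial in $y$,
and $\psi^{-1}_{-(-y)^{d}}=-\sum_{j>0}j(-y)^{dj}$. So for $n\gg0$,
\begin{equation}\label{eqn: multicover}
\widetilde{J}_{(\gamma,n)}=\sum_{d\,|\,(\gamma,n)}\frac{1}{d^{2}}\,n_{0}(\gamma/d).
\end{equation}
Both sides are invariant under $n\mapsto n+L\cdot\gamma$, so this holds
for all $n$. It vanishes unless $\gamma$ is effective.

Suppose that $\gamma$ is effective and
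$\widetilde{J}_{(\gamma,n)}\neq0$. We claim that $\deg(\gamma,n)$ is
positive for $n\geq0$ and negative for $n<0$. One of $\pm(\gamma,n)$ is
the class of a zero dimensional sheaf on $\X$, and such a sheaf has
$\chi\geq0$. This proves the claim for $n\neq0$. Each irreducible
exceptional curve $C$ is a smooth rational curve, and
$\OO_{C}(-1)\in\T_{Y}$. So $(\gamma,0)$ is itself the class of a zero
dimensional sheaf on $\X$, which proves the claim for $n=0$.

Applying the claim to $c$ and to $\tau^{-1}c$ turns the condition $\deg
c<0<\theta(c)$ into $L\cdot\gamma\leq n<0$. Finally,
$n_{0}(\gamma)=\widetilde{J}_{(\gamma,-1)}$ by \eqref{eqn:
multicover}. If this is non-zero then $\deg(\gamma,-1)<0$. So
$(\gamma,0)$ is the class of a zero dimensional sheaf of degree less
than $\deg[\pt]$, and there are finitely many such classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We have
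\[
\sum_{d>0}\frac{1}{d^{2}}(-1)^{dk-1}dk\,x^{dc}=k\log\big(1-(-1)^{k}x^{c}\big).
\]
So Lemma~\ref{lem: J} gives
\[
\Pi_{D}(J')=\prod_{\gamma}\ \prod_{n=L\cdot\gamma}^{-1}\phi^{D}_{\gamma,n},\qquad
\phi^{D}_{\gamma,n}=\left(1-(-1)^{n-D\cdot\gamma}t^{\gamma}y^{n}\right)^{(n-D\cdot\gamma)\,n_{0}(\gamma)}.
\]
For $a>0$, let $\prod_{n=a}^{-1}$ mean the inverse of
$\prod_{n=0}^{a-1}$. With this convention
$C_{D}=\prod_{\gamma}\prod_{n=D\cdot\gamma}^{-1}\phi^{D}_{\gamma,n}$.
The substitution $x^{c}\mapsto x^{\tau c}$ takes
$\phi^{D-L}_{\gamma,n}$ to $\phi^{D}_{\gamma,n+L\cdot\gamma}$. Hence it
takes $C_{D-L}$ to $C_{D}/\Pi_{D}(J')$. Equations \eqref{eqn: Z'} and
\eqref{eqn: step} now say that
\[
\PT^{D}/C_{D}\ \doteq\ \tau_{L}\big(\PT^{D-L}/C_{D-L}\big).
\]
The operators $\tau_{L}$ extend to an action of $\Lambda$, and
$\Lambda^{+}$ generates $\Lambda$. Since $C_{0}=1$, we conclude that
$\PT^{D}\doteq C_{D}\,\tau_{D}(\PT^{0})$ for all $D$. By
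Theorem~\ref{thm: BCR}, $\PT^{0}\doteq Z^{\mr}$, and
$\tau_{D}(Z^{\mr})=x^{[\OO_{Y}]-[\OO_{Y}(D)]}Z^{\mr}(ty^{D},y)$.
\end{proof}

\section{Orbifold curves of positive genus}

\subsection{Overview}
In this section we prove Theorem~\ref{thm: finite}. The idea is that
in an admissible class, the walls with $\theta[\pt]>0$ contribute
nothing. The rational function then has the same expansion in all
these directions, which leaves room only for poles in $y$.

\subsection{Vanishing of the walls}

\begin{lemma}\label{lem: Jacobian}
Suppose that $\theta[\pt]>0$ and that $\xi$ lies in an admissible curve
class. Then $J^{\W_{m}}_{\xi}=0$.
\end{lemma}

\begin{proof}
Let $G\in\W_{m}$ be non-zero; it is pure of dimension one. Suppose that
a component of its support is not in the orbifold locus. Restricting
to that component gives a quotient $G''$ for which $\overline{G''}$ is
a positive multiple of $[\pt]$. This contradicts
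$G\in\T_{\theta,m}$. So $G$ is supported on the orbifold locus.

The sheaves in $\W_{m}$ of class $\xi$ form a bounded family. They are
therefore modules over $\pi^{-1}(\Gamma)$ for a fixed one dimensional
closed subscheme $\Gamma\subset\Xbar$. Tensoring with a line bundle in
$\Pic^{0}(\Gamma)$ preserves the numerical classes of all subsheaves.
It therefore preserves $\W_{m}$ and the part of class $\xi$ of
$\log[\W_{m}]$. The line bundle extends to the formal neighborhood of
$\Gamma$, because $\dim\Gamma=1$. So tensoring identifies deformation
functors and automorphism groups, and preserves the Behrend function.

Divide the sheaves in question into finitely many constructible sets,
invariant under $\Pic^{0}(\Gamma)$, with the following property. On
each set, the pullback of $\pi_{*}(G\otimes V^{\vee})$ to the
normalization $C$ of a fixed component of $\Gamma_{\mathrm{red}}$ has a
fixed rank $a>0$. By admissibility, $C$ has positive genus. The
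determinant of this pullback is a constructible map to $\Pic(C)$.
Integrating over its fibers writes the contribution of the set to
$J^{\W_{m}}_{\xi}$ as the Euler integral of a constructible function on
$\Pic(C)$. This function is invariant under translation by $a$-th
powers of line bundles from $\Pic^{0}(\Gamma)$. Since
$\Pic^{0}(\Gamma)\to\Pic^{0}(C)$ is surjective, the function is
constant on each component of $\Pic(C)$. The components have Euler
characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: finite}]
Let $\theta[\pt]>0$. If $\kappa$ is a sum of classes of sheaves, then
each summand is admissible. So by Lemma~\ref{lem: Jacobian} and
\eqref{eqn: recursion}, $(Z_{\theta,m})_{\kappa}$ is independent of
$m$. It therefore equals both $(Z_{\theta^{+}})_{\kappa}$ and
$(Z_{\theta^{-}})_{\kappa}$. Moving along the ray $\theta+a\deg$, we find
\[
(Z_{\theta,m})_{\kappa}=Z^{\PT}(\X)_{\kappa}
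\]
as formal series. By Lemma~\ref{lem: pairs}(1), $Z^{\PT}(\X)_{\kappa}$
has only finitely many terms on each level set of $\theta$.

(1) By Proposition~\ref{prop: reexpansion}, $PZ^{\PT}(\X)_{\kappa}$ is
a finite sum for some product $P$ of factors $1-x^{c}$ with $\deg
c>0$. Suppose that one such $c$ is not proportional to $[\pt]$, and
choose $\theta$ with $\theta(c)=0$ and $\theta[\pt]>0$. The series
\[
F=\frac{P}{1-x^{c}}\,Z^{\PT}(\X)_{\kappa}
\]
has finitely many terms on each line $\alpha+\ZZ c$. Since
$(1-x^{c})F$ is a finite sum, the coefficients of $F$ are constant, and
hence zero, on all but finitely many of these lines. So $F$ is a
finite sum, and the factor may be dropped from $P$. The remaining
factors have the form $1-y^{a}$.

(2) Consider series $\sum_{\gamma}t^{\gamma}f_{\gamma}(y)$, with
$f_{\gamma}\in\QQ((y))$, in which only finitely many $\gamma$ lie below
any given degree on $Y$. They form a torsion free $\QQ[N_{0}]$-module.
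This module contains $Z^{\mr}_{\kappa}$, and by (1) it contains
$Z^{\PT}(\X)_{\kappa}$. So the relation $\doteq$ of Theorem~\ref{thm:
BCR} is an equality, and only finitely many $\gamma$ occur in
$Z^{\mr}_{\kappa}$.

The structure sheaf of an irreducible curve on $Y$ lies in $\T_{Y}$.
So effective classes on $Y$ give classes of sheaves on $\X$. It follows
that $(\log Z^{\mr})_{\kappa}$ is a polynomial in finitely many
$Z^{\mr}_{\kappa'}$ with $\kappa'$ admissible. Hence it too involves
only finitely many $\gamma$. The assertion about GV invariants follows
from Theorem~\ref{thm: GV} by induction on $r(\kappa)$.
\end{proof}

\section{Involutions}

\subsection{Proof of Theorem~\ref{thm: involution}}
Here $\Phi=Rq_{*}p^{*}$ and $\Lambda=\bigoplus_{i}\ZZ E_{i}$. The double
cover $p$ is branched along $E=\sum_{i}E_{i}$, and
$p_{*}\OO=\OO_{Y}\oplus\OO_{Y}(-E/2)$. So for $F\in D^{b}(Y)$,
\begin{equation}\label{eqn: chi}
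\chi(X,\Phi F)=\chi(F)\,R_{+}+\chi(F(-E/2))\,R_{-}.
\end{equation}
The specialization to $Z^{\PT}(X,\inv)$ therefore sends
\[
t^{\gamma}y^{n}\mapsto Q^{q_{*}p^{*}\gamma}\,w^{-E\cdot\gamma/2}\,y^{n}.
\]
This amounts to setting $u_{i}=w^{1/2}$. For $D=\sum k_{i}E_{i}$, the
substitution $t\mapsto ty^{D}$ is $u_{i}\mapsto u_{i}y^{-k_{i}}$. We
take $V=\OO_{X}\otimes R_{\reg}$.

Finitely many curve classes of sheaves on $\X$ lie over $\beta$, and
they are admissible. By Theorem~\ref{thm: finite}, $n_{h}(\beta;u)$ is
a Laurent polynomial and vanishes for $h\gg0$. The same theorem shows
that all the rational functions involved have denominators in $y$
alone, so we may specialize them.

The multi-regular classes are the annihilator of $N_{0}$ in
$N_{\leq1}$ under the Euler form, so $\mathbb{D}$ preserves them. After
specialization, $\mathbb{D}$ fixes $Q$ and inverts $y$ and $w$. By
Theorem~\ref{thm: BCR}, the admissible coefficients of
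$Z^{\mr}(Q,y,w^{1/2},\dots,w^{1/2})$ are invariant under this
substitution. By their definition they are invariant under
$y\leftrightarrow y^{-1}$, and so they are invariant under
$w\leftrightarrow w^{-1}$. By induction on $\beta$, the same holds for
$n_{h}(\beta;w^{1/2},\dots,w^{1/2})$. It is thus an integer polynomial
in $\psi_{w}$, which proves (1).

For (2), we must compute the factor $x^{[\OO_{Y}]-[\OO_{Y}(D)]}C_{D}$.
Let $F_{i}$ be a fiber of $E_{i}$. We have $\deg(\sum
a_{i}F_{i},0)=\sum a_{i}$ and $\deg[\pt]=2$. By Lemma~\ref{lem: J},
only the classes $F_{i}$ can contribute to $C_{D}$. The space
$\PT_{F_{i},n}(Y)$ is empty for $n\leq0$ and is $B_{i}$ for $n=1$, so
$n_{0}(F_{i})=2g_{i}-2$.

The factor is a product over the disjoint divisors $E_{i}$, so we may
take $D=kE_{i}$. Then $D\cdot F_{i}=-2k$ and
\[
C_{D}=\prod_{j}\big(1-w(-y)^{j}\big)^{|j+2k|(2g_{i}-2)},
\]
with $j$ as in the definition of $\Psi_{k}$. We have
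\[
\sum_{j}|j+2k|=k(2k-1),\qquad\sum_{j}j\,|j+2k|=-\tfrac{1}{3}k(4k^{2}-1).
\]
Using $(1-z)^{2}=-z\,\psi_{-z}$, and the fact that $(j+1)|j+2k|$ is
even, we get
\[
C_{D}=\left(w^{k(2k-1)}\,y^{-k(4k^{2}-1)/3}\,\Psi_{k}\right)^{g_{i}-1}.
\]

On the other hand, $E_{i}^{3}=8(1-g_{i})$ and $c_{2}(Y)\cdot
E_{i}=-4(1-g_{i})$. For a divisor $A$ pulled back from $\Xbar$ we have
$E_{i}^{2}\cdot A=-2A\cdot B_{i}$ and $E_{i}\cdot A^{2}=0$. The
Riemann-Roch polynomial of $Y$ therefore satisfies
\[
\chi(A+aE_{i})-\chi(A)=\tfrac{1}{3}(1-g_{i})(4a^{3}-a)-a^{2}\,A\cdot B_{i}.
\]
Substitute $a=k$, $k-\frac12$, and $-\frac12$ in \eqref{eqn: chi}. The
terms linear in $A$ give the support class, and the constant terms give
$n$ and $\epsilon$. We find
\[
x^{[\OO_{Y}]-[\OO_{Y}(D)]}\mapsto
Q^{k(2k-1)[B_{i}]}\left(w^{-k(2k-1)}\,y^{k(4k^{2}-1)/3}\right)^{g_{i}-1}.
\]
Its product with $C_{D}$ is $Q^{k(2k-1)[B_{i}]}\Psi_{k}^{g_{i}-1}$.
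So (2) follows from Theorem~\ref{thm: main}.\qed

\subsection{Proof of Corollary~\ref{cor: mod 2}}
Let $P=\PT_{\beta,d}(X)$. Since $\inv$ preserves the volume form, the
obstruction theory of $P$ is equivariantly symmetric. Its fixed part is
a symmetric obstruction theory on $P^{\inv}$, and its moving part has
rank zero. Apply the virtual Kawasaki formula \cite{Tonita} to the
stack $[P/\inv]$. With Behrend's theorem \cite{Behrend}, it gives
\[
\chi([P/\inv],\OO^{\mathsf{vir}})=\tfrac12\left(\evir(P)+\evir(P^{\inv})\right).
\]
The left side is an integer. The fixed locus $P^{\inv}$ is the disjoint
union of the spaces of equivariant pairs with $2n+\epsilon=d$.\qed

\subsection{The conifold}\label{subsec: conifold}
We end with a local example. It is not projective, so it serves only as
an illustration and a check on signs. Let $X$ be the total space of
$\OO(-1)^{\oplus2}$ over $B=\PP^{1}$, with $\inv=-1$ on the fibers.
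Then $Y$ is local $\PP^{1}\times\PP^{1}$. The classes over $2[B]$ are a
section plus $a\geq0$ fibers, and they have $n_{0}=-(2a+2)$. So
\[
n_{0}(2[B];w^{1/2})=-\sum_{a\geq0}(2a+2)\,w^{a+1}=2\,\psi_{-w}^{-1},
\]
which is not a Laurent polynomial. This is the reason for excluding
rational curves from Theorem~\ref{thm: finite}.

Treating the coefficients as rational functions, the theta series is
\[
1+\frac{Q}{\psi_{w/y}}+\frac{2Q^{2}}{\psi_{y}\,\psi_{-w}}
+Q^{3}\left(\frac{1}{\psi_{-w}^{2}\,\psi_{wy}}
+\frac{2}{\psi_{w/y}\,\psi_{y}\,\psi_{-w/y^{2}}}\right)+O(Q^{4}).
\]
The two terms of degree three come from $k=-1$ and $k=1$. Now set
$w=z$ and $y=-z^{2}$. The displayed terms become those with
$|\lambda|\leq3$ in
\[
\sum_{\lambda}Q^{|\lambda|}\prod_{\square\in\lambda}\psi^{-1}_{-z^{h(\square)}}
=\prod_{n\geq1}(1-z^{n}Q)^{n},
\]
where $\lambda$ runs over partitions and $h(\square)$ is the hook
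length. The right side is the PT partition function of the conifold
itself, in the variable $-z$. This agrees with Corollary~\ref{cor: mod
2}, and the agreement requires the terms with $k\neq0$.

\end{document}
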